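\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\textbf{Entire solutions of Monge-Amp\`ere equations with prescribed asymptotic behavior under a sharp Dini condition}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\nu$ be a measure on $\R^n$, $n\ge2$, whose blow-downs converge weakly to Lebesgue measure at a Dini rate. We prove that for every positive definite matrix $A$ of determinant one, the equation $\det\nabla^2u=\nu$ has a solution $u=\frac12x^tAx+o(|x|^2)$, unique up to an affine function. No regularity or lower bound is required of $\nu$, and the Dini rate is optimal. Under an affine invariant form of the hypothesis there are no other entire solutions. In the plane, when $\nu-\ud x$ has finite total variation, we determine every solution up to $o(1)$ at infinity.
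\end{abstract}

\section{Introduction}

An entire convex function with Hessian determinant $1$ is a quadratic polynomial. This is due to J\"orgens \cite{J} for $n=2$, to Calabi \cite{Cal} for $n\le5$ and to Pogorelov \cite{P} in general. Up to affine functions, the solutions are therefore $q_A(x)=\frac12x^tAx$, where $A$ ranges over the set $\A$ of symmetric positive definite matrices of determinant $1$. We ask how far this description extends to Alexandrov solutions of
\begin{equation}\label{eq:ma}
\det\nabla^2u=\nu\quad\mbox{in }\R^n,
\end{equation}
where $\nu$ is a locally finite nonnegative Borel measure. Throughout, we write
\[
\sigma=\nu-\ud x,\qquad |x|_A=\sqrt{x^tAx},\qquad q=q_I.
\]

Caffarelli and Li \cite{CL} treated positive continuous densities equal to $1$ outside a bounded set. They found the expansion of solutions at infinity and, for $n\ge3$, solved \eqref{eq:ma} with a prescribed expansion. Bao, Li and Zhang \cite{BLZ} extended the expansion to measures which, outside a bounded set, have a positive $C^3$ density $f$ with
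\begin{equation}\label{eq:old}
\nabla^j(f-1)=O(|x|^{-\beta-j}),\quad j=0,1,2,3,\qquad\mbox{for some }\beta>2.
\end{equation}
The planar existence problem was solved in the same class.

\begin{thm}[Bao-Xiong-Zhou \cite{BXZ}]\label{thm:bxz}
Let $n=2$ and assume \eqref{eq:old}. Given $A\in\A$ and an affine function $\ell$, exactly one solution of \eqref{eq:ma} satisfies
\begin{equation}\label{eq:log}
u(x)=q_A(x)+d\ln|x|_A+\ell(x)+o(1)\quad\mbox{as }|x|\to\infty,\qquad d=\frac{\sigma(\R^2)}{2\pi}.
\end{equation}
\end{thm}

The remainder then decays like a power by \cite{BLZ}, and \cite{BXZ} also contains the analogue for $n\ge3$. Later, Liu and Bao \cite{LB} obtained asymptotics for differentiable $f$ with $0<\beta\le2$, and Qi and Bao \cite{QB1} obtained expansions for H\"older continuous $f$. For $n\ge3$, Jin, Tu and Xiong \cite{JTX} assumed only $|\sigma|(\R^n)<\infty$. They proved that every solution is $q_A+\ell+o(1)$ and that each pair $(A,\ell)$ occurs exactly once. Periodic data were treated by Caffarelli and Li \cite{CL2}, Li and Lu \cite{LL} and, for arbitrary periodic measures, Jin, Li, Tran and Tu \cite{JLTT}. See \cite{TZ,QB2} for perturbations of periodic densities.

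Our hypothesis involves only a weak norm of $\sigma$. For an invertible matrix $M$, let
\[
\ve(M)=\sup\Big\{\frac1{|\det M|}\Big|\int\zeta(M^{-1}x)\,\ud\sigma\Big|:\ \zeta\in C_c^\infty(B_1),\ |\nabla\zeta|\le1\Big\},
\]
and put
\[
\ve(r)=\ve(rI),\qquad \D(r)=\int_r^\infty\ve(s)\,\frac{\ud s}s.
\]
Thus $\ve(r)\to0$ means that the blow-downs $r^{-n}\nu(r\,\cdot)$ converge weakly to Lebesgue measure. Here is our main result.

\begin{thm}\label{thm:main}
Let $n\ge2$ and suppose that
\begin{equation}\label{eq:D}
\int_1^\infty\ve(r)\,\frac{\ud r}r<\infty.
\end{equation}
Then for every $A\in\A$, equation \eqref{eq:ma} has a solution with
\begin{equation}\label{eq:asym}
u(x)=q_A(x)+o(|x|^2)\quad\mbox{as }|x|\to\infty,
\end{equation}
and any two such solutions differ by an affine function. Moreover, for large $r$,
\begin{equation}\label{eq:rate}
\inf_{\ell\ \mathrm{affine}}\frac1{|B_r|}\int_{B_r}|u-q_A-\ell|\,\ud x\le C(n,A)\,r^2\D(r).
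\end{equation}
\end{thm}

To classify all solutions we replace balls by ellipsoids. Let
\[
\ve^*(r)=\sup\{\ve(M):MB_1\supset B_r\},\qquad \D^*(r)=\int_r^\infty\ve^*(s)\,\frac{\ud s}s.
\]

\begin{thm}\label{thm:class}
Let $n\ge2$ and suppose that $\D^*(r)<\infty$ for some $r$. Then every solution of \eqref{eq:ma} satisfies \eqref{eq:asym} for some $A\in\A$. Hence $u\mapsto A$ is a bijection from the solutions modulo affine functions onto $\A$.
\end{thm}

Both hypotheses are easy to check. Since $\ve(r)\le r^{-n}|\sigma|(B_r)$, Theorem \ref{thm:main} applies whenever
\[
\int_{\R^n}(1+|x|)^{-n}\,\ud|\sigma|<\infty.
\]
Theorem \ref{thm:class} applies whenever there is a nonincreasing $\gamma$ such that
\begin{equation}\label{eq:cubes}
|\sigma(x+[0,s)^n)|\le\gamma(s)s^n\quad\mbox{for all $x$ and all large $s$},\qquad\int^\infty\gamma(s)\,\frac{\ud s}s<\infty.
\end{equation}
Indeed, if $MB_1\supset B_r$, then $\zeta\circ M^{-1}$ is bounded by $1$ and is $r^{-1}$-Lipschitz. Tiling by cubes of side $\sqrt r$ gives $\ve^*(r)\le C(\gamma(\sqrt r)+r^{-1/2})$ for large $r$. A condition of the type \eqref{eq:cubes} appears in the work of Burago and Kleiner \cite{BK} on separated nets. It holds in each of the following cases, and for sums of such $\sigma$:
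\begin{itemize}
\item[-] outside a bounded set, $\nu$ has a measurable density with $|f-1|\le\omega(|x|)$, where $\omega$ is nonincreasing and $\int_1^\infty\omega(r)\,\ud r/r<\infty$;
\item[-] $\sigma$ is a finite measure, or has a density in $L^p(\R^n)$ with $1\le p<\infty$;
\item[-] $\nu$ is periodic with mean $1$.
\end{itemize}
The first case contains every $\beta>0$, with no assumption on derivatives of $f$. In the last case our theorems show that $u(\cdot+e)-u$ is affine for each period $e$, which recovers the Liouville theorem of \cite{JLTT}.

In the plane we obtain the following extension of Theorem \ref{thm:bxz}. It is the two-dimensional counterpart of the existence and rigidity theorems of \cite{JTX}. We write $\ln_+=\max\{\ln,0\}$.

\begin{thm}\label{thm:plane}
Let $n=2$ and $|\sigma|(\R^2)<\infty$, and set
\[
V_A(x)=\frac1{2\pi}\int_{\R^2}\big(\ln_+|x-y|_A-\ln_+|y|_A\big)\,\ud\sigma(y).
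\]
Given $A\in\A$ and an affine function $\ell$, exactly one solution of \eqref{eq:ma} satisfies
\begin{equation}\label{eq:pot}
u=q_A+V_A+\ell+o(1)\quad\mbox{as }|x|\to\infty,
\end{equation}
and every solution is of this form. One always has $V_A=d\ln|x|_A+o(\ln|x|)$. If
\begin{equation}\label{eq:moment}
\int_{\R^2}\ln(1+|y|)\,\ud|\sigma|(y)<\infty,
\end{equation}
then \eqref{eq:pot} may be replaced by \eqref{eq:log}. Conversely, if $\sigma$ has one sign outside a bounded set and some solution satisfies \eqref{eq:log}, then \eqref{eq:moment} holds.
\end{thm}

Condition \eqref{eq:D} is not necessary for an individual measure, as radial examples show. However, no weaker rate suffices, even for smooth densities.

\begin{thm}\label{thm:sharp}
Let $n\ge2$, and let $\omega:[0,\infty)\to(0,\infty)$ be nonincreasing with $\int_1^\infty\omega(r)\,\ud r/r=\infty$. There is $f\in C^\infty(\R^n)$, with $1\le f\le1+\omega(|x|)$ and $f\to1$ at infinity, such that no solution of $\det\nabla^2u=f$ satisfies \eqref{eq:asym} for any $A\in\A$.
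\end{thm}

\begin{rem}
Theorem \ref{thm:class} fails under \eqref{eq:D} alone. In $\R^2$ consider the convex function
\[
u(x)=\sup_{|s|\le b}\Big\{sx_1+\frac{b^2-s^2}2|x_2|-\frac{b^3}3\Big\},
\]
the supremum being over both $s$ and $b$. In $\{|x_1|<x_2^2\}$ it equals $x_1^2/(2|x_2|)+|x_2|^3/6$, whose Hessian determinant is $1$. Since $u(\lambda^2x_1,\lambda x_2)=\lambda^3u(x)$, its Monge-Amp\`ere measure gives mass $Cr^{3/2}$ to $[-r,r]\times[-\sqrt r,\sqrt r]$. Hence $\ve(r)\le Cr^{-1/2}$, although $u$ has cubic growth.
\end{rem}

For existence we carry a quadratic approximation from large scales to smaller ones. This scheme goes back to Avellaneda and Lin \cite{AL} and, for the Monge-Amp\`ere equation, to Caffarelli \cite{Ca}; see \cite{JW} for Dini continuous data. For rough measures it was developed by Goldman, Huesmann and Otto \cite{GHO}, using the quadratic Wasserstein distance. Our excess is chosen so that the error at each step is linear in $\ve$.

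The main difficulty is uniqueness. The difference of two solutions is only known to be $o(|x|^2)$, so the comparison principle does not apply, and the linear equation which it solves may degenerate everywhere. We prove a large-scale $C^{1,1}$ estimate for this difference, based on the identity in Lemma \ref{lem:id}. Large-scale estimates for differences of solutions were obtained for uniformly elliptic equations by Armstrong, Ferguson and Kuusi \cite{AFK}. For periodic measures, \cite{JLTT} handles the degeneracy by a Harnack-type inequality, which we do not use.

Sections \ref{sec:ex} and \ref{sec:un} contain the two halves of Theorem \ref{thm:main}. The other three theorems are proved in Sections \ref{sec:class}--\ref{sec:sharp}.

\section{Proof of Theorem \ref{thm:main}: existence}\label{sec:ex}

A convex function $u$ solves $\det\nabla^2u=\nu$ in the Alexandrov sense if $|\partial u(E)|=\nu(E)$ for all Borel sets $E$. We use the following standard facts; see \cite{F,G}.
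\begin{itemize}
\item[(F1)] If convex functions converge locally uniformly, their Monge-Amp\`ere measures converge weakly and their gradients converge in $L^2_{loc}$. The gradients converge in $L^\infty_{loc}$ if the limit is $C^1$.
\item[(F2)] On a ball, the Dirichlet problem with a finite measure and continuous boundary data has a unique solution. Solutions converge locally uniformly if the measures converge weakly with bounded masses and the boundary data converge uniformly. If the density is smooth and positive on the closed ball and the boundary data are smooth, the solution is smooth \cite{CNS}.
\item[(F3)] Let bounded convex domains converge to a bounded convex domain in the Hausdorff distance, and let measures on them converge weakly with bounded masses. Then the solutions with zero boundary data, extended by zero, converge uniformly to the solution of the limit problem. The solution with density $1$ and zero boundary data is smooth in the interior \cite{CY}.
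\end{itemize}

Compactly supported Lipschitz functions may be used in the definition of $\ve$. Since $r^{n+1}\ve(r)$ is nondecreasing,
\begin{equation}\label{eq:dyadic}
\ve(r)\le C\int_r^{2r}\ve(s)\,\frac{\ud s}s.
\end{equation}
After a linear change of variables of determinant $1$, the new function $\ve(r)$ is at most $C\ve(Cr)$. So in Theorem \ref{thm:main} we may assume $A=I$.

Fix a smooth radial probability density $\kappa$ with compact support in $B_{1/2}$, and let $\kappa_\rho=\rho^{-n}\kappa(\cdot/\rho)$. A quadratic polynomial $P$ is called \emph{admissible} if $\nabla^2P\in\A$ and $\frac12I\le\nabla^2P\le2I$. Define the excess
\[
E(u,P;r)=r^{-n-2}\int_{B_r}\big(|u-P|+|\nabla(u-P)|^2\big)\,\ud x.
\]
The rescaling $u\mapsto r^{-2}u(r\,\cdot)$ turns $E(u,P;r)$ and $\ve(r)$ into the same quantities at radius $1$. We put $\al=1/(2n+2)$. In Sections \ref{sec:ex} and \ref{sec:un}, constants depend only on $n$ unless otherwise indicated.

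\begin{lem}\label{lem:sup}
Let $u$ be convex in $B_1$, $P$ admissible, $\psi=u-P$ and $E=E(u,P;1)\le1$. Then $|\psi|+|\nabla\psi|\le CE^\al$ a.e.\ in $B_{7/8}$. If also $\nabla^2P=I$ and $u\ge u(0)=0$, then $|u-q|\le CE^\al$ in $B_{7/8}$.
\end{lem}

\begin{proof}
After subtracting the affine part of $P$, the convex function $u$ is bounded in $L^1(B_1)$. So $\psi$ is $C$-Lipschitz in $B_{19/20}$, and therefore $|\psi|\le CE^{1/(n+1)}=CE^{2\al}$ in $B_{9/10}$. Since $\nabla^2\psi\ge-2I$, we get $t|\nabla\psi|\le CE^{2\al}+t^2$ in $B_{7/8}$ for $0<t\le1/40$. Take $t=E^\al/40$. In the last assertion $P=q+\ell$, where $|\ell(0)|=|\psi(0)|$ and $|\nabla\ell|\le\|\nabla\psi\|_{L^\infty(B_{7/8})}$.
\end{proof}

The next lemma takes the place of a bound on the Hessian.

\begin{lem}\label{lem:weight}
Let $u$ be smooth and convex in $B_s$, and let $J=\det(I+\nabla^2u)$. Let $P$ be a quadratic polynomial whose Hessian $A$ satisfies $\frac12I\le A\le2I$, and suppose that $\psi=u-P$ has $|\nabla\psi|\le1$. Let $0<r<s\le1$. Then, with $C=C(n,r,s)$,
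\begin{equation}\label{eq:weight}
\int_{B_r}WJ\le C\int_{B_s}W\qquad\mbox{for }W=a+b|\psi|+|\nabla\psi|^2,\quad a,b\in\{0,1\}.
\end{equation}
Moreover, for $\zeta\in C_c^\infty(B_r)$,
\begin{align}
\Big|\int\zeta(\det\nabla^2u-\det A)-\int\psi\,\cof A:\nabla^2\zeta\Big|&\le C\|\nabla^2\zeta\|_\infty\int_{B_s}|\nabla\psi|^2,\label{eq:det}\\
\Big|\int\zeta(\cof\nabla^2u-\cof A)\Big|&\le C\|\nabla^2\zeta\|_\infty\int_{B_s}\big(|\psi|+|\nabla\psi|^2\big).\label{eq:cof}
\end{align}
\end{lem}

\begin{proof}
For \eqref{eq:weight} we may take $A=I$ by a linear change of variables; the shape of the domains plays no role. Let $S_k$ be the $k$-th elementary symmetric function of the eigenvalues of $\nabla^2u$, and $N_k=(\partial S_k/\partial u_{ij})$. The matrix $N_k$ is nonnegative and divergence free, commutes with $\nabla^2u$, and has trace $(n-k+1)S_{k-1}$. Hence
\[
kS_k=N_k:\nabla^2u=(n-k+1)S_{k-1}+\dv(N_k\nabla\psi).
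\]
Since $N_k\nabla^2\psi\ge-N_k$, we have
\[
-N_k\nabla\psi\cdot\nabla W\le3N_k\nabla\psi\cdot\nabla\psi\le CS_{k-1}W.
\]
Multiply the identity by $\chi W$, where $\chi\ge0$ is a cutoff, and integrate by parts. As $|\nabla\psi|\le1$, this gives $\int\chi WS_k\le C_\chi\int_{\supp\chi}WS_{k-1}$. Now \eqref{eq:weight} follows by induction on $k$, because $S_0=1$ and $J=\sum_kS_k$.

Next let $m$ be a minor of $\nabla^2\psi$ of order $p\ge2$. Then $m=c^{ij,kl}\psi_{ij}\psi_{kl}$, where $p(p-1)c^{ij,kl}=\partial^2m/\partial\psi_{ij}\partial\psi_{kl}$ and the entries are treated as independent. The coefficients are antisymmetric in $i,k$ and in $j,l$, and are divergence free in each index. They are multiples of minors of $\nabla^2u-A$, so they are bounded by $CJ$. Two integrations by parts give
\begin{equation}\label{eq:null}
\int\zeta m=-\int c^{ij,kl}\zeta_i\psi_j\psi_{kl}=\int c^{ij,kl}\zeta_{il}\psi_j\psi_k.
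\end{equation}
Expand $\det(A+\nabla^2\psi)$ and $\cof(A+\nabla^2\psi)$ in minors of $\nabla^2\psi$. For minors of order one, move both derivatives to $\zeta$. For the others, use \eqref{eq:null} and \eqref{eq:weight}. This proves \eqref{eq:det} and \eqref{eq:cof}.
\end{proof}

In the next two lemmas, $u$ solves $\det\nabla^2u=\nu$ in $B_1$, $P$ is admissible with Hessian $A$, and
\[
\psi=u-P,\qquad E=E(u,P;1),\qquad\ve=\ve(1).
\]

\begin{lem}\label{lem:lin}
If $E$ is sufficiently small, then
\begin{equation}\label{eq:cacc}
\int_{B_{5/8}}|\nabla\psi|^2\le CE^\al(E+\ve),
\end{equation}
and, for $\zeta\in C_c^\infty(B_{1/2})$,
\begin{equation}\label{eq:lin}
\Big|\int\psi\,A^{-1}:\nabla^2\zeta-\int\zeta\,\ud\sigma\Big|\le CE^\al(E+\ve)\|\nabla^2\zeta\|_\infty.
\end{equation}
\end{lem}

\begin{proof}
The map $\cof$ is monotone on nonnegative matrices, since for a unit vector $\xi$ the number $(\cof M)\xi\cdot\xi$ is the determinant of the form $M$ on $\xi^\perp$. Thus, for smooth $u$,
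\[
\det\nabla^2u-1=\dv(\Psi\nabla\psi),\qquad cI\le\Psi:=\int_0^1\cof\big((1-t)A+t\nabla^2u\big)\,\ud t\le CJI.
\]
Test with $\chi^2\psi$, where $\chi\in C_c^\infty(B_{3/4})$ equals $1$ on $B_{5/8}$. By the Cauchy-Schwarz inequality and Lemmas \ref{lem:sup} and \ref{lem:weight},
\[
c\int\chi^2|\nabla\psi|^2\le\Big|\int\chi^2\psi\,\ud\sigma\Big|+C\int_{B_{3/4}}\psi^2J\le\Big|\int\chi^2\psi\,\ud\sigma\Big|+CE^{1+\al}.
\]
The inequality between the outer terms extends to general $u$ by mollification and (F1), and so does \eqref{eq:det}. The Lipschitz constant of $\chi^2\psi$ is at most $CE^\al$, which gives \eqref{eq:cacc}. Then \eqref{eq:det} with $r=1/2$ and $s=5/8$ gives \eqref{eq:lin}.
\end{proof}

\begin{lem}\label{lem:step}
For every sufficiently small $\theta>0$ there are $c_\theta,C_\theta>0$ with the following property. If $E+\ve\le c_\theta$, there is a quadratic polynomial $P'$ with $\nabla^2P'\in\A$ and
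\[
\|P'-P\|_{C^2(B_1)}\le C(E+\ve),\qquad E(u,P';\theta)\le\tfrac12E+C_\theta\ve.
\]
\end{lem}

\begin{proof}
We may assume $E>0$. By \eqref{eq:lin} and the Hahn-Banach theorem,
\[
A^{-1}:\nabla^2\psi=\partial_iF_i+\partial_{ij}G_{ij}\quad\mbox{in }B_{1/2},
\]
where $F$ and $G$ are measures on $B_{1/2}$ of total variation at most $\ve$ and $CE^\al(E+\ve)$. Let $\Gamma$ be the fundamental solution of $A^{-1}:\nabla^2$, and put $\Gamma_\rho=\Gamma*\kappa_\rho$ with $\rho=E$. Then
\[
H=\kappa_\rho*\psi-\partial_i\Gamma_\rho*F_i-\partial_{ij}\Gamma_\rho*G_{ij}
\]
solves $A^{-1}:\nabla^2H=0$ in $B_{1/4}$. We have $\|\nabla\Gamma_\rho\|_{L^1(B_1)}\le C$ and $\|\nabla^2\Gamma_\rho\|_{L^1(B_1)}\le C|\ln\rho|$. Also $|\psi-\kappa_\rho*\psi|\le C\rho E^\al$ in $B_{1/4}$. Hence
\[
\|\psi-H\|_{L^1(B_{1/4})}\le C(\ve+E^{1+\al/2}),\qquad\|H\|_{C^3(B_{1/8})}\le C(E+\ve).
\]
Let $H_2$ be the second order Taylor polynomial of $H$ at $0$. Since $A^{-1}:\nabla^2H_2=0$, there is $\lambda=O((E+\ve)^2)$ such that $P'=P+H_2+\lambda q$ has Hessian in $\A$. Using \eqref{eq:cacc} for the gradient term, we obtain for $\theta\le1/8$
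\[
E(u,P';\theta)\le C\theta(E+\ve)+C\theta^{-n-2}\big(\ve+E^{1+\al/2}\big).
\]
It suffices to take $C\theta\le1/4$ and then $c_\theta$ small.
\end{proof}

We fix $\theta=\theta(n)\le1/8$ so small that both Lemma \ref{lem:step} and Lemma \ref{lem:step2} below apply. The proof of the latter does not use the following proposition.

\begin{prop}\label{prop:iter}
There is $\eta_0>0$ with the following property. Let $u$ solve $\det\nabla^2u=\nu$ in $B_R$, let $P^{(0)}-q$ be affine, let $0<r\le R$, and suppose that
\[
\eta:=E(u,P^{(0)};R)+\D(r)\le\eta_0.
\]
Put $R_k=\theta^kR$, and let $K$ be the last index with $R_K\ge r$. Then there are admissible $P^{(1)},\dots,P^{(K)}$ such that, with $E_k=E(u,P^{(k)};R_k)$,
\[
\sum_{k=0}^K\big(E_k+\ve(R_k)\big)\le C\eta,\qquad
\big\|R_k^{-2}(P^{(k+1)}-P^{(k)})(R_k\,\cdot)\big\|_{C^2(B_1)}\le C\big(E_k+\ve(R_k)\big).
\]
Moreover, $E(u,q+\ell;r)\le C\eta$ for some affine $\ell$. If $u\ge u(0)=0$, then
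\begin{equation}\label{eq:close}
|u-q|\le C\eta^\al r^2\quad\mbox{in }\overline B_{r/2}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:dyadic}, $\sum_{k\le K}\ve(R_k)\le C\D(r)$. Apply Lemma \ref{lem:step} repeatedly. As long as it applies, $E_{k+1}\le\frac12E_k+C\ve(R_k)$. So the sum of the excesses constructed so far is at most $C\eta$, and $|\nabla^2P^{(k)}-I|\le C\eta$. For small $\eta_0$, the iteration therefore continues up to $K$. Take for $\ell$ the affine part of $P^{(K)}$, and note that $\theta R_K<r\le R_K$. Finally, \eqref{eq:close} follows from Lemma \ref{lem:sup}.
\end{proof}

\begin{proof}[Proof of existence and of \eqref{eq:rate}]
Let $u_R$ solve $\det\nabla^2u_R=\nu$ in $B_R$ with $u_R=q$ on $\partial B_R$. By \eqref{eq:D} and \eqref{eq:dyadic}, $\ve(R)\to0$. Hence $R^{-2}u_R(R\,\cdot)\to q$ locally uniformly in $B_1$ by (F2), and $E(u_R,q;R/2)\to0$. Subtract from $u_R$ a supporting affine function at $0$, and call the result $\tilde u_R$. For each $r$ with $\D(r)<\eta_0$, \eqref{eq:close} gives
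\[
\limsup_{R\to\infty}\ \sup_{B_{r/2}}|\tilde u_R-q|\le C\D(r)^\al r^2.
\]
So a subsequence converges locally uniformly to a solution of \eqref{eq:ma} with $u=q+o(|x|^2)$.

Any solution with this behavior has $E(u,q;R)\to0$ by (F1). Letting $R\to\infty$ in Proposition \ref{prop:iter}, we find
\begin{equation}\label{eq:Erate}
\inf_\ell E(u,q+\ell;r)\le C\D(r)\qquad\mbox{whenever }\D(r)<\eta_0.
\end{equation}
This contains \eqref{eq:rate}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: uniqueness}\label{sec:un}

We first work with smooth functions. Let $u_0,u_1$ be smooth and convex in $B_1$ with
\[
\det\nabla^2u_0=\det\nabla^2u_1=g>0.
\]
Let $P_0,P_1$ be admissible, and let $E(u_0,P_0;1)+E(u_1,P_1;1)\le e$, where $e$ is small. For $0\le t\le1$ put $u_t=(1-t)u_0+tu_1$, define $P_t$ likewise, and set
\[
A_t=\nabla^2P_t,\quad\psi_t=u_t-P_t,\quad\Phi_t=\cof\nabla^2u_t,\quad\Phi=\int_0^1\Phi_t\,\ud t,\quad\bar\Phi=\int_0^1\cof A_t\,\ud t.
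\]
The difference $w=u_1-u_0$ solves $Lw=0$, where $L=\Phi:\nabla^2=\dv(\Phi\nabla\,\cdot)$. We compare $L$ with the uniformly elliptic constant coefficient operator $\bar L=\bar\Phi:\nabla^2$.

Let $\delta=|\nabla\psi_0|+|\nabla\psi_1|$. By Lemma \ref{lem:sup}, $\delta\le Ce^\al$ in $B_{7/8}$. We also have
\begin{equation}\label{eq:coef}
\int_{B_{4/5}}\tr\Phi\le C,\qquad\int_{B_{4/5}}\delta^2\tr\Phi\le Ce,\qquad\Big|\int\zeta(\Phi-\bar\Phi)\Big|\le Ce\|\nabla^2\zeta\|_\infty
\end{equation}
for $\zeta\in C_c^\infty(B_{1/2})$. Indeed, for $s=\frac13$ and $s=\frac23$ we have $\nabla^2u_t\le3\nabla^2u_s$, so $\tr\Phi\le C\det(I+\nabla^2u_s)$. Since $\delta\le C(|\nabla\psi_{1/3}|+|\nabla\psi_{2/3}|)$, the first two bounds follow from \eqref{eq:weight}. The third follows from \eqref{eq:cof}.

Define
\[
T_t=(\nabla P_t)^{-1}\circ\nabla u_t=\mathrm{id}+A_t^{-1}\nabla\psi_t,\qquad T=T_0.
\]
Then $|T_t-\mathrm{id}|+|\partial_tT_t|\le C\delta$, and we take $e$ so small that this is less than $1/100$ in $B_{7/8}$. The map $T$ is a diffeomorphism onto its image, with Jacobian $g$. By Brouwer's theorem, $T(B_{5/8})\supset\overline B_{1/2}$.

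\begin{lem}\label{lem:id}
For $\zeta\in C^\infty(\R^n)$ with bounded Hessian, there is a smooth vector field $F_\zeta$ such that, in $B_{3/4}$,
\begin{gather}
L\zeta=g\,(\bar L\zeta)\circ T+\dv F_\zeta,\label{eq:id}\\
|F_\zeta\cdot\xi|\le C\|\nabla^2\zeta\|_\infty\,\delta\,(\tr\Phi)^{1/2}(\Phi\xi\cdot\xi)^{1/2}\quad\mbox{for all }\xi\in\R^n.\label{eq:F}
\end{gather}
If $\zeta\in C_c^\infty(B_{1/2})$, then $F_\zeta$ has compact support in $B_{3/4}$.
\end{lem}

\begin{proof}
Let $g_t=\det\nabla T_t$. Since $\nabla T_t=A_t^{-1}\nabla^2u_t$, its adjugate is $\adj\nabla T_t=\Phi_t(\cof A_t)^{-1}$. For a vector field $U$ and a function $\varphi$, the Piola identity gives
\begin{align*}
\dv\big((\adj\nabla T_t)\,U\circ T_t\big)&=g_t\,(\dv U)\circ T_t,\\
\partial_s\big(g_s\,\varphi\circ T_s\big)&=\dv\big((\varphi\circ T_s)(\adj\nabla T_s)\,\partial_sT_s\big).
\end{align*}
Take $U=(\cof A_t)\nabla\zeta$ and $\varphi=\varphi_t:=\cof A_t:\nabla^2\zeta$. Integrating the second formula over $0\le s\le t$, we get
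\[
\dv\big(\Phi_t\,(\nabla\zeta)\circ T_t\big)=g\,\varphi_t\circ T+\dv\int_0^t(\varphi_t\circ T_s)\,\Phi_s(\cof A_s)^{-1}\partial_sT_s\,\ud s.
\]
Integration in $t$ yields \eqref{eq:id} with $F_\zeta=\int_0^1\Phi_sU_s\,\ud s$, where
\[
U_s=\nabla\zeta-(\nabla\zeta)\circ T_s+\Big(\int_s^1\varphi_t\circ T_s\,\ud t\Big)(\cof A_s)^{-1}\partial_sT_s.
\]
Since $|U_s|\le C\|\nabla^2\zeta\|_\infty\delta$, the Cauchy-Schwarz inequality gives \eqref{eq:F}. The assertion on the support follows from the formula for $U_s$.
\end{proof}

Let $h$ be a polynomial of degree at most two with $\bar Lh=0$. Put $z=w-h$ and $Z=z\circ T^{-1}$. We keep track of three quantities:
\[
b=|\nabla^2h|,\qquad X=\Big(\int_{B_{3/4}}\Phi\nabla z\cdot\nabla z+z^2\tr\Phi\Big)^{1/2},\qquad Y=\|Z\|_*,
\]
where $\|Z\|_*=\sup\{|\int Z\zeta|:\zeta\in C_c^\infty(B_{1/2}),\ |\nabla\zeta|\le1\}$. Two norms are needed because the error in $X$ has order $\sqrt e$, which need not be summable over the scales. The error in $Y$ has order $e$.

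\begin{lem}\label{lem:energy}
We have $\int_{B_{5/8}}z^2g\le CX^2$. For every $\tau>0$, if $e$ is small depending on $\tau$, then
\begin{equation}\label{eq:energy}
\Big(\int_{B_{1/8}}\Phi\nabla z\cdot\nabla z+z^2\tr\Phi\Big)^{1/2}\le\tau X+C_\tau Y+C\sqrt e\,b.
\end{equation}
Furthermore, there is a function $H$ with $\bar LH=0$ in $B_{1/2}$ and
\begin{equation}\label{eq:harm}
\|Z-H\|_*\le C(eb+\sqrt e\,X).
\end{equation}
\end{lem}

\begin{proof}
For $\zeta=q$, \eqref{eq:id} reads $\tr\Phi=g\tr\bar\Phi+\dv F_q$. Testing with $\chi z^2$, where $\chi\in C_c^\infty(B_{3/4})$, and using \eqref{eq:F}, we get
\[
\Big|\int\chi z^2(\tr\Phi-g\tr\bar\Phi)\Big|\le C_\chi e^\al X^2.
\]
Choose first a cutoff equal to $1$ on $B_{5/8}$, and then a cutoff supported in $B_{3/8}$ and equal to $1$ on $B_{1/4}$. This gives
\begin{equation}\label{eq:two}
\int_{B_{1/2}}Z^2\le\int_{B_{5/8}}z^2g\le CX^2,\qquad\int_{B_{1/4}}z^2\tr\Phi\le C\int_{B_{1/2}}Z^2+Ce^\al X^2.
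\end{equation}
By the chain rule, $g\,(\nabla Z)\circ T=A_0\Phi_0\nabla z$. Also $\Phi_t\ge(1-t)^{n-1}\Phi_0$, so $\Phi_0\le n\Phi$. Therefore
\[
\int_{B_{1/2}}|Z||\nabla Z|\le C\int_{B_{5/8}}|z|(\tr\Phi_0)^{1/2}(\Phi_0\nabla z\cdot\nabla z)^{1/2}\le CX^2.
\]
Thus the norm of $Z|Z|$ in $W^{1,1}(B_{1/2})$ is at most $CX^2$.

For every $\tau>0$ there is $C_\tau$ such that all smooth functions $Z$ on $\overline B_{1/2}$ satisfy
\[
\|Z\|_{L^2}\le\tau\big\|Z|Z|\big\|_{W^{1,1}}^{1/2}+C_\tau\|Z\|_*.
\]
Otherwise there are $Z_j$ with $\|Z_j|Z_j|\|_{W^{1,1}}=1$, $\|Z_j\|_{L^2}\ge\tau$ and $\|Z_j\|_*\to0$. By Rellich's theorem and the inequality $|s-t|^2\le2\big|s|s|-t|t|\big|$, a subsequence converges in $L^2$. Its limit is nonzero and vanishes as a distribution, which is absurd.

Next, \eqref{eq:id} gives $Lz=-Lh=-\dv F_h$. Test with $\chi^2z$, where $\chi\in C_c^\infty(B_{1/4})$ equals $1$ on $B_{1/8}$. By \eqref{eq:F} and \eqref{eq:coef},
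\[
\int_{B_{1/8}}\Phi\nabla z\cdot\nabla z\le C\int_{B_{1/4}}z^2\tr\Phi+Ceb^2.
\]
Together with \eqref{eq:two} and the bound for $\|Z\|_{L^2}$, this proves \eqref{eq:energy} after renaming $\tau$.

Finally, let $\zeta\in C_c^\infty(B_{1/2})$. By \eqref{eq:id} and the symmetry of $L$,
\[
\int Z\,\bar L\zeta=\int z\,L\zeta+\int F_\zeta\cdot\nabla z=-\int\zeta\,(\Phi-\bar\Phi):\nabla^2h+\int F_\zeta\cdot\nabla z.
\]
By \eqref{eq:coef} and \eqref{eq:F}, the absolute value is at most $C(eb+\sqrt eX)\|\nabla^2\zeta\|_\infty$. Hence $\bar LZ=\partial_{ij}G_{ij}$ in $B_{1/2}$, for a measure $G$ on $B_{1/2}$ of total variation at most $C(eb+\sqrt eX)$. Let $\Gamma$ be the fundamental solution of $\bar L$ and put $H=Z-\partial_i(\partial_j\Gamma*G_{ij})$. Then $\bar LH=0$, and \eqref{eq:harm} holds because $\nabla\Gamma\in L^1(B_1)$.
\end{proof}

We now pass to the next scale. Suppose that $P_0',P_1'$ are admissible and
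\begin{equation}\label{eq:next}
\|P_i'-P_i\|_{C^2(B_1)}\le e\quad(i=0,1),\qquad E(u_0,P_0';\theta)+E(u_1,P_1';\theta)\le e.
\end{equation}
Given a polynomial $h'$, we denote by $\bar\Phi',b',X',Y'$ the quantities formed from the rescaled functions $\theta^{-2}u_i(\theta\,\cdot)$, $\theta^{-2}P_i'(\theta\,\cdot)$ and $\theta^{-2}h'(\theta\,\cdot)$.

\begin{lem}\label{lem:step2}
If $\theta$ is sufficiently small and $e$ is small depending on $\theta$, there is a polynomial $h'$ of degree at most two such that $\bar\Phi':\nabla^2h'=0$ and
\begin{align*}
Y'&\le\tfrac12Y+C_\theta(eb+\sqrt e\,X),\\
X'&\le\tfrac12X+C_\theta(Y+\sqrt e\,b),\\
b'&\le b+C(Y+eb+\sqrt e\,X).
\end{align*}
\end{lem}

\begin{proof}
Put $m=eb+\sqrt eX$. By \eqref{eq:harm} and interior estimates for $\bar L$, we have $\|H\|_{C^3(B_{1/4})}\le C(Y+m)$. Let $H_2$ be the second order Taylor polynomial of $H$ at $0$. Since $\bar L(h+H_2)=0$ and $|\bar\Phi'-\bar\Phi|\le Ce$, there is $\lambda$ with $|\lambda|\le C(m+eY)$ such that
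\[
h'=h+p,\qquad p=H_2+\lambda q,
\]
satisfies $\bar\Phi':\nabla^2h'=0$. We have $\|p\|_{C^2(B_1)}\le C(Y+m)$, which gives the bound on $b'$.

Before rescaling, the map associated with $u_0$ and $P_0'$ is $S\circ T$, where $S=(\nabla P_0')^{-1}\circ\nabla P_0$. The map $S$ is affine with determinant $1$, and $\|S-\mathrm{id}\|_{C^1(B_1)}\le Ce$. Thus
\[
Y'=\sup_\zeta\ \theta^{-n-2}\Big|\int(Z-p\circ T^{-1})(y)\,\zeta(Sy/\theta)\,\ud y\Big|,
\]
where $\zeta\in C_c^\infty(B_{1/2})$ and $|\nabla\zeta|\le1$. For small $e$, the function $\zeta(Sy/\theta)$ is supported in $B_\theta$, is bounded by $1$, and has gradient at most $2/\theta$. Write
\[
Z-p\circ T^{-1}=(Z-H)+(H-H_2)-\lambda q+(p-p\circ T^{-1}).
\]
Estimating the four terms in order, we find
\[
Y'\le C\theta^{-n-3}m+C\theta(Y+m)+C(m+eY)+C\theta^{-2}e^\al(Y+m).
\]
This gives the bound on $Y'$ if $C\theta\le1/4$ and $e$ is small.

For $\theta\le1/8$, \eqref{eq:energy} and the first bound in \eqref{eq:coef} give
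\[
X'\le C_\theta\big(\tau X+C_\tau Y+\sqrt e\,b+Y+m\big).
\]
Choose $\tau$ with $C_\theta\tau\le1/4$, and then $e$ small.
\end{proof}

\begin{prop}\label{prop:diff}
There is $\eta_1>0$ with the following property. Let $u_0,u_1$ be Alexandrov solutions of \eqref{eq:ma}, let $0<r\le R$, and suppose that
\[
E(u_0,q;R)+E(u_1,q;R)+\D(r)\le\eta_1.
\]
Then $\supp\nu\cap B_{r/2}$ lies in no hyperplane, and
\begin{equation}\label{eq:diff}
\min_{\ell\ \mathrm{affine}}\ \frac1{r^2}\Big(\frac1{r^n}\int_{B_{r/2}}(u_1-u_0-\ell)^2\,\ud\nu\Big)^{1/2}\le\frac C{R^2}\|u_1-u_0\|_{L^\infty(B_R)}.
\end{equation}
\end{prop}

\begin{proof}
If $\supp\nu\cap B_{r/2}$ lay in a hyperplane, $\nu$ would vanish on a ball of radius $r/4$ inside $B_{r/2}$. This forces $\ve(r)\ge c$, which contradicts \eqref{eq:dyadic} for small $\eta_1$.

Proposition \ref{prop:iter} provides admissible polynomials $P_i^{(k)}$ for $u_i$ at the radii $R_k$, $0\le k\le K$. It also provides positive numbers $e_k$ with $s:=\sum_ke_k\le C\eta_1$ such that, after rescaling $B_{R_k}$ to $B_1$, the sum of the two excesses is less than $e_k$ and, for $k<K$, \eqref{eq:next} holds with $e=e_k$ and strict inequalities.

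Choose smooth positive densities $g_j$ on $\overline B_{2R}$ which converge weakly to $\nu$ in $B_{2R}$ with bounded masses. Solve the two Dirichlet problems with the same density $g_j$ and with smooth boundary data converging uniformly to those of $u_0$ and $u_1$. By (F2), the solutions $u_0^j,u_1^j$ are smooth and converge locally uniformly in $B_{2R}$ to $u_0,u_1$. There are finitely many scales, so for large $j$ they satisfy the above inequalities with the same polynomials.

Fix such a $j$, and put $w^j=u_1^j-u_0^j$ and $N_j=R^{-2}\|w^j\|_{L^\infty(B_R)}$. Start at radius $R$ with $h=0$. Then $b_0=0$ and $Y_0\le CN_j$. The Caccioppoli inequality for $Lw^j=0$ and \eqref{eq:coef} give $X_0\le CN_j$. Repeated use of Lemma \ref{lem:step2} produces polynomials $h_k$ and numbers $b_k,X_k,Y_k$ for $k\le K$. Set
\[
\mathbf b=\max_kb_k,\qquad\mathbf X=\Big(\sum_kX_k^2\Big)^{1/2},\qquad\mathbf Y=\sum_kY_k.
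\]
Since $\sum_k\sqrt{e_k}X_k\le\sqrt s\,\mathbf X$, the three recursions imply
\begin{gather*}
\mathbf Y\le2Y_0+C(s\mathbf b+\sqrt s\,\mathbf X),\qquad
\mathbf X\le2X_0+C(\mathbf Y+\sqrt s\,\mathbf b),\\
\mathbf b\le C(\mathbf Y+s\mathbf b+\sqrt s\,\mathbf X).
\end{gather*}
Insert the first inequality into the other two. For small $\eta_1$ we obtain $\mathbf b+\mathbf X\le CN_j$.

Let $\ell_j$ be the affine part of $h_K$ in the original variables. At the last scale we use the first assertion of Lemma \ref{lem:energy}, the bound on $b_K$, and $\int_{B_{1/2}}g=|T(B_{1/2})|\le C$. Scaling back gives
\[
\int_{B_{r/2}}(w^j-\ell_j)^2g_j\,\ud x\le CN_j^2\,r^{n+4}.
\]
The $\ell_j$ are bounded. Otherwise, after normalization, a subsequence would converge to a nonzero affine function vanishing on $\supp\nu\cap B_{r/2}$. Passing to the limit along a subsequence proves \eqref{eq:diff}.
\end{proof}

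\begin{proof}[Proof of uniqueness]
Let $u_0,u_1$ be solutions of the form $q+o(|x|^2)$. Fix $r$ with $\D(r)<\eta_1$ and let $R\to\infty$ in \eqref{eq:diff}. We find that $u_1-u_0$ agrees with an affine function on $\supp\nu\cap B_{r/2}$. This set lies in no hyperplane, so the affine function does not depend on $r$. After subtracting it, $u_0=u_1$ on $\supp\nu$.

Let $x\in\R^n$, let $l$ be a supporting affine function of $u_0$ at $x$, and let $\Sigma=\{u_0=l\}$. This set is convex and compact. If $y\in\Sigma\setminus\supp\nu$, then in a small ball around $y$ the function $u_0$ is the convex envelope of its boundary values \cite[Theorem 1.5.2]{G}. Hence $y$ is a convex combination of points of $\Sigma$ on the boundary of that ball. It follows that all extreme points of $\Sigma$ lie in $\supp\nu$. Writing $x=\sum\lambda_ix_i$ as a convex combination of extreme points, we get
\[
u_1(x)\le\sum\lambda_iu_1(x_i)=\sum\lambda_iu_0(x_i)=u_0(x).
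\]
By symmetry, $u_0=u_1$. This finishes the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:class}}\label{sec:class}

As in \cite{CL}, we normalize large sections and show that their eccentricity is bounded.

Let $u$ solve \eqref{eq:ma}. Since $\nu\ne0$, the set $\partial u(\R^n)$ contains $n+1$ affinely independent points. After subtracting a linear function, we may therefore assume that $u\to\infty$ at infinity. The bounded convex sets $\{u<h\}$ increase to $\R^n$. By John's lemma, for large $h$ there are invertible matrices $M_h$ such that $\Omega_h=M_h^{-1}\{u<h\}$ contains a unit ball and lies in $B_{2n}$. In particular $\|M_h^{-1}\|\to0$. The functions
\[
u_h(y)=|\det M_h|^{-2/n}\big(u(M_hy)-h\big)
\]
vanish on $\partial\Omega_h$ and have Monge-Amp\`ere measures $|\det M_h|^{-1}\nu(M_h\,\cdot)$. These converge weakly to Lebesgue measure on $\R^n$, because $\ve^*(r)\to0$.

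By (F3), along a subsequence $\Omega_h\to\Omega$ and $u_h\to U$, where $U$ is smooth, $\det\nabla^2U=1$ in $\Omega$, and $U=0$ on $\partial\Omega$. Since $u_h(0)-\min u_h\to0$, the origin is an interior minimum point of $U$. Put $N=(\nabla^2U(0))^{-1/2}$. By Taylor's formula, $E(U\circ N,q+U(0);s)\to0$ as $s\to0$. Choose $s_j\to0$, then $h_j\to\infty$ sufficiently fast, and set
\[
\Lambda_j=|\det M_{h_j}|^{-1/n}M_{h_j}N,\qquad R_j=s_j|\det M_{h_j}|^{1/n},\qquad\lambda_j=\|\Lambda_j^{-1}\|.
\]
Then
\[
|\det\Lambda_j|=1,\qquad\inf_\ell E(u\circ\Lambda_j,q+\ell;R_j)\to0,\qquad R_j/\lambda_j\to\infty.
\]
These properties are unaffected by adding an affine function to $u$, so we now arrange that $u\ge u(0)=0$.

For the measure of $u\circ\Lambda_j$, the role of $\ve(s)$ is played by $\ve(s\Lambda_j)\le\ve^*(s/\lambda_j)$. Its Dini integral from $\lambda_jr$ to $\infty$ is thus at most $\D^*(r)$. Fix $r$ with $\D^*(r)<\eta_0$ and apply \eqref{eq:close} to $u\circ\Lambda_j$ at radius $\lambda_jr$. As $j\to\infty$,
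\begin{equation}\label{eq:ecc}
\Big|u(x)-\frac12|\Lambda_j^{-1}x|^2\Big|\le C\big(\D^*(r)+o(1)\big)^\al\lambda_j^2r^2\quad\mbox{for }|x|\le r/2.
\end{equation}
Take one $r$ with $C\D^*(r)^\al<1/16$, and evaluate \eqref{eq:ecc} at a point with $|x|=r/2$ and $|\Lambda_j^{-1}x|=\lambda_jr/2$. For large $j$ this gives
\[
\lambda_j^2r^2\le16\max_{\partial B_{r/2}}u.
\]
Hence the $\lambda_j$ are bounded, and along a subsequence $(\Lambda_j^{-1})^t\Lambda_j^{-1}\to A\in\A$. Now \eqref{eq:ecc} gives $|u-q_A|\le C_u\D^*(r)^\al r^2$ in $B_{r/2}$ for every large $r$, which proves \eqref{eq:asym}. Since $\ve\le\ve^*$, the last assertion follows from Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:plane}}\label{sec:plane}

In this section constants may depend on $|\sigma|(\R^2)$. Since $\ve^*(r)\le Cr^{-2}$, Theorems \ref{thm:main} and \ref{thm:class} apply. For the first assertion it is therefore enough to show that a solution with \eqref{eq:asym} satisfies \eqref{eq:pot} for some $\ell$. We may assume $A=I$. Put $w=u-q$ and $V=V_I$.

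The bound $\ve(r)\le Cr^{-2}$ holds for every translate of $\nu$. We apply \eqref{eq:Erate} and then \eqref{eq:cacc} about an arbitrary center $x$. There is $r_0\ge1$, independent of $x$, such that for $r\ge r_0$ some vector $p_{x,r}$ satisfies
\[
\frac1{r^2}\int_{B_r(x)}|\nabla w-p_{x,r}|^2\le Cr^{-2\al}.
\]
It follows that $|p_{x,r}-p_{x,r'}|\le Cr^{-\al}$ for $r\le r'\le2r$. So $p_{x,r}$ converges as $r\to\infty$, at the rate $r^{-\al}$. Comparing overlapping balls shows that the limit does not depend on $x$. After subtracting a linear function from $u$,
\begin{equation}\label{eq:grad}
\frac1{r^2}\int_{B_r(x)}|\nabla w|^2\le Cr^{-2\al}\qquad\mbox{for all }x\in\R^2,\ r\ge r_0.
\end{equation}

Let $|x_j|\to\infty$. By \eqref{eq:grad}, the convex functions $q+w(x_j+\cdot)-w(x_j)$ are locally uniformly Lipschitz. Their Monge-Amp\`ere measures are translates of $\nu$ and converge to Lebesgue measure. Every subsequential limit is a quadratic polynomial by J\"orgens' theorem, and \eqref{eq:grad} forces it to be $q$. By (F1), $\nabla w\to0$ at infinity. In particular,
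\[
w=o(|x|),\qquad w-\kappa*w=o(1).
\]

By \eqref{eq:null} and mollification, the equation can be written in the sense of distributions as
\[
\Delta w=\sigma+\tfrac12\partial_{11}(w_2^2)+\tfrac12\partial_{22}(w_1^2)-\partial_{12}(w_1w_2)=:\sigma+\partial_{ij}G_{ij}.
\]
Let $\Gamma_1=\frac1{2\pi}\kappa*\ln|\cdot|$, and define
\[
\tilde V(x)=\int\big(\Gamma_1(x-y)-\Gamma_1(y)\big)\,\ud\sigma(y),\qquad Q=\partial_{ij}\Gamma_1*G_{ij}.
\]
The function $\Gamma_1-\frac1{2\pi}\ln_+|\cdot|$ is bounded and compactly supported, so $\tilde V-V$ has a finite limit at infinity. The inequality
\begin{equation}\label{eq:ln}
\big|\ln_+|a|-\ln_+|b|\big|\le\ln(1+|a-b|)
\end{equation}
shows that $V$ and $\tilde V$ are well defined and are $O(\ln|x|)$. Also
\[
|Q(x)|\le C\int\frac{|\nabla w(y)|^2}{1+|x-y|^2}\,\ud y\le C\sum_{k\ge0}\frac1{(2^kr_0)^2}\int_{B_{2^kr_0}(x)}|\nabla w|^2.
\]
The $k$-th term is at most $C2^{-2\al k}$ and tends to $0$ as $|x|\to\infty$. Hence $Q\to0$ at infinity. The function $\kappa*w-\tilde V-Q$ is harmonic and $o(|x|)$, so it is constant. This proves \eqref{eq:pot}.

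By \eqref{eq:ln}, the quotient $(\ln_+|x-y|-\ln_+|y|)/\ln|x|$ is bounded for $|x|\ge2$. It tends to $1$ for each $y$, so $V/\ln|x|\to d$ by dominated convergence. Under \eqref{eq:moment}, the bound $|\ln_+|x-y|-\ln_+|x||\le\ln(1+|y|)$ gives in the same way
\[
V(x)-d\ln|x|\to-\frac1{2\pi}\int\ln_+|y|\,\ud\sigma(y).
\]
So \eqref{eq:pot} and \eqref{eq:log} differ only by a constant, which can be absorbed into $\ell$.

Conversely, if a solution satisfies \eqref{eq:log}, then comparison with \eqref{eq:pot} shows that $V-d\ln|x|$ is bounded near infinity. The mean of $\ln|x-y|$ over $|x|=r$ is $\ln\max\{r,|y|\}$. Hence, for large $r$, the mean of $\tilde V-d\ln|x|$ over this circle is
\[
-\frac1{2\pi}\int\kappa*\ln\min\{r,|\cdot|\}\,\ud\sigma=-\frac1{2\pi}\int\ln_+\min\{r,|y|\}\,\ud\sigma(y)+O(1).
\]
If $\sigma$ has one sign outside a bounded set, monotone convergence now yields \eqref{eq:moment}. \qed

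\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Choose a smooth function $a$, vanishing on $[0,1]$, such that $0\le a\le\omega$, $a(r)\to0$, and
\[
\mathcal I(R):=\int_1^Ra(r)\,\frac{\ud r}r\to\infty.
\]
We take
\[
f(x)=1+a(|x|)\frac{x_1^2}{|x|^2}.
\]
Suppose that a solution satisfies \eqref{eq:asym}. Composing it with $N=A^{-1/2}$, we obtain a solution $u=q+o(|y|^2)$ of \eqref{eq:ma} with
\[
\ud\sigma=a(|Ny|)\,G(y)\,\ud y,\qquad G(y)=\frac{(Ny)_1^2}{|Ny|^2}.
\]
In what follows constants may depend on $u$, $a$ and $A$.

Put $r_k=\theta^{-k}$ and $\ve_k=\ve(r_k)$. From $\ve(r)\le r^{-n}\sigma(B_r)$ we get $\ve_k\to0$ and $\sum_{k\le K}\ve_k\le C+C\mathcal I(r_K)$. Let $E_k$ be the minimum of $E(u,P;r_k)$ over admissible $P$, and let $A_k$ be the Hessian of a minimizer. Since $E(u,q;r_k)\to0$, we have $E_k\to0$ and $A_k\to I$. So for large $k$ the polynomial given by Lemma \ref{lem:step} is admissible, and $E_{k-1}\le\frac12E_k+C\ve_k$. Consequently
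\begin{equation}\label{eq:sum}
\sum_{k=0}^K(E_k+\ve_k)\le C+C\mathcal I(r_K).
\end{equation}

Let $\Gamma$ be the fundamental solution of $\Delta$. Since $\kappa$ is radial, $\varphi_k=\Gamma*(\kappa_{r_k}-\kappa_{r_{k-1}})$ belongs to $C_c^\infty(B_{r_k/2})$, and $\varphi_k=r_k^{2-n}\varphi_0(\cdot/r_k)$. Consider the averaged Hessians
\[
m_k=\int u\,\nabla^2\kappa_{r_k},
\]
which converge to $I$. Apply \eqref{eq:lin} at scale $r_k$, with $\zeta=\partial_{ij}\varphi_0$. Replacing $A_k^{-1}$ by $I$ costs $o(E_k)$, and $\int P\Delta\zeta=0$ for every quadratic polynomial $P$. Therefore
\[
m_k-m_{k-1}=\int\nabla^2\varphi_k\,\ud\sigma+o(E_k+\ve_k).
\]
Summing over $1\le k\le K$ and using \eqref{eq:sum}, we obtain
\[
\int_{B_{r_K}}\nabla^2\big(\Gamma*\kappa_{r_K}-\Gamma*\kappa\big)\,\ud\sigma=o(\mathcal I(r_K)).
\]
Here $\nabla^2(\Gamma*\kappa_{r_K})=O(r_K^{-n})$ contributes $O(1)$, and $\Gamma*\kappa=\Gamma$ outside $B_1$. In polar coordinates, the left side thus equals
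\[
-\mathcal I(r_K)\int_{\partial B_1}G\,\nabla^2\Gamma+O(1).
\]
Hence the integral over $\partial B_1$ vanishes. On $\partial B_1$, the matrix $\nabla^2\Gamma$ is a nonzero multiple of $I-n\,y\otimes y$. If $\bar G$ is the mean of $G$ on $\partial B_1$, it follows that $G-\bar G$ is orthogonal there to every quadratic form. Choosing the form
\[
(Ny)_1^2-\bar G|Ny|^2=(G-\bar G)|Ny|^2,
\]
we get $\int_{\partial B_1}(G-\bar G)^2|Ny|^2=0$. This is impossible, because $G$ takes both the values $0$ and $1$. \qed

\end{document}
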